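# The nonconforming virtual element method with arbitrary stabilization, or none

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for high polynomial degree and on polytopal meshes in general position, the nonconforming virtual element method converges with optimal order uniformly over all positive semidefinite stabilizations, including zero. The result holds in any dimension, and the gradient projection is not enlarged. It rests on a geometric characterization of the meshes on which piecewise polynomials of class $C^r$ and large total degree have full approximation order. On convex polygons with at most $n$ sides, in general position, the unstabilized method is coercive for $k\ge 2n-5$, although its element matrices have spurious modes.

## 1. Introduction

Discretizations on general polygons and polyhedra usually combine two local terms: one is exact on polynomials, and the other stabilizes what the first does not see. This is the design of the virtual element method (VEM) [2]. Its nonconforming version, due to Ayuso de Dios, Lipnikov and Manzini [1], treats all degrees, dimensions and element shapes by one construction. The outcome is a family of schemes indexed by the stabilization.

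The analysis of this family requires the local form to be equivalent to the exact energy, and the error bound deteriorates with both equivalence constants. In this paper we show that, for high degree and on meshes in general position, neither bound is needed. The reason is global. Each element has spurious modes, but those of neighboring elements do not fit together unless many face hyperplanes pass through a common point.

### 1.1. Overview of related work

Stability bounds for specific stabilizations are proved in [4, 7]; see the survey [17] and the recent account [3]. The difficulty of choosing a stabilization has led to *stabilization-free* methods. These project the gradient onto polynomials of higher degree [5, 6, 23] or use piecewise polynomials on a submesh [13, 24]. In both cases the local space of reconstructions is enlarged until the element matrix has only the constants in its kernel. For eigenvalue problems, the omission of the stabilization from the mass matrix is studied in [8].

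Our question is tied to the approximation power of conforming piecewise polynomials. On simplices, $C^r$ splines of large degree $k$ have the full order $k+1$ [11, 16]. On rectangles, splines of total degree $k$ do not [10], and no useful conforming polynomial element in the sense of Ciarlet works on all quadrilateral meshes [20].

For a fixed polytopal complex, McDonald and Schenck [18] and DiPasquale [15] showed that the algebra of splines is governed by groups of cells connected through faces with concurrent hyperplanes. In particular, [15] proves that in large degree there is a basis supported on such groups. This is the work closest to Section 4: our mesh condition and Lemma 4.1 are quantitative versions of its ideas. It does not address bounds uniform in the mesh, or approximation order.

### 1.2. Main contributions

The geometric condition, called (T) below, excludes long chains of faces whose hyperplanes nearly pass through one point. Voronoi and agglomerated meshes satisfy it after a small perturbation. We obtain three results.

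(i) Under (T), in any dimension and for $k\ge k_0$, the error in the gradient is $O(h^k)$ with one constant for *all* positive semidefinite stabilizations (Theorem 5.1). The cells may be nonconvex or thin and may have small faces.

(ii) For cells containing balls of radius comparable to $h$, condition (T) is necessary and sufficient for $C^r$ splines of large total degree to have full approximation order (Theorems 4.4 and 4.5). In two dimensions it is also necessary and sufficient for the optimality of the unstabilized method (Corollary 5.2). The main new tool is a partition of unity by operators that does not raise the degree.

(iii) On convex polygons with at most $n$ sides, in general position, the unstabilized form is coercive for $k\ge2n-5$ (Theorem 6.2). This means $k\ge3$ on quadrilaterals and $k\ge7$ on hexagons. For Voronoi meshes we give an explicit degree for optimal convergence in every dimension (Theorem 6.4).

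These results have limits. The general threshold $k_0$ is very large, and Cartesian meshes are excluded. To dispense with the lower stability bound we use the $L^2$-projection of the gradient onto degree $k-1$, as in [12]; see Remark 3.2. In (i) the load is taken in divergence form, since in three dimensions the usual load can make the unstabilized problem unsolvable (Remark 6.5). Theorem 6.2 uses the load of [1].

Section 2 states the problem and the mesh assumptions, and Section 3 describes the method. Section 4 contains the approximation theory and Section 5 the error analysis. Explicit degrees are derived in Section 6, and Section 7 collects open questions.

## 2. Continuous problem and basic setting

**Notation.** We write $\mathbb P_m$ for the polynomials of total degree at most $m$, with $\mathbb P_{-1}=\{0\}$. When convenient, they are identified with forms of degree $m$ on $\mathbb R^{d+1}$. The $L^2(\Omega)$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The norms of $H^s(\Omega)$ and $W^{s,q}(\Omega)$ are $\|\cdot\|_s$ and $\|\cdot\|_{s,q}$, and a subscript $h$ marks broken seminorms.

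Balls $B(y,t)$ are closed. For a polynomial $p$ we put $\|p\|_y=\max_{B(y,h)}|p|$. For fixed degree, $\|\cdot\|_y$ and $\|\cdot\|_{y'}$ are uniformly equivalent when $|y-y'|\le Ch$.

The constants $C$, $c$, $h_0$ may depend on $\Omega$, on the degree and smoothness, and on the constants in the mesh assumptions. They do not otherwise depend on the mesh, and they never depend on the stabilization. We assume $h\le h_0$.

### 2.1. Continuous problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope with connected boundary. We assume that its corners are *simple*: the distinct hyperplanes of the facets through any boundary point have linearly independent normals. This is automatic for $d=2$.

We consider $-\Delta u=f$ with $u=0$ on $\partial\Omega$, and write $f=-\operatorname{div}g$. Thus $u\in H^1_0(\Omega)$ satisfies
$$(\nabla u,\nabla v)=(g,\nabla v)\qquad\forall v\in H_0^1(\Omega).\tag{2.1}$$
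Every $f\in H^{k-1}(\Omega)$ has this form with $\|g\|_k\le C\|f\|_{k-1}$: take the gradient of the Newton potential of an extension of $f$.

The field $\sigma=\nabla u-g$ is divergence free. On a bounded Lipschitz domain, the Sobolev de Rham complexes have closed ranges and the usual cohomology [14, Theorem 1.1]. In degree $d-1$ this cohomology vanishes, because $\partial\Omega$ is connected. So if $\sigma\in H^k(\Omega)^d$, there is an antisymmetric matrix field $\Psi$ with
$$\sigma=\operatorname{div}\Psi,\qquad\|\Psi\|_{k+1}\le C\|\sigma\|_k.\tag{2.2}$$

### 2.2. Basic setting

A mesh is a finite partition of $\Omega$ into connected polytopes $K$ of diameter at most $h$, called cells. Their boundaries are divided into flat faces. Each face is either shared by two cells or contained in a facet of $\Omega$. For a face $F$, let $\ell_F$ be an affine function with unit gradient that vanishes on $F$.

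Given $\gamma>0$, we say that $F$ is *aimed at* $z\in\mathbb R^d$ if
$$|\ell_F(z)|<\gamma\,\big(h+\operatorname{dist}(z,F)\big).$$
A *$z$-chain* is a sequence of cells in which consecutive cells share a face aimed at $z$. We use two assumptions, with constants $N$, $\gamma>0$ and $R\ge1$.

- **(M)** Every ball of radius $h$ meets at most $N$ faces.
- **(T)** For every $z\in\mathbb R^d$, the union of any $z$-chain has diameter at most $Rh$.

A row of a Cartesian grid is a $z$-chain for a suitable distant point $z$, so these grids violate (T). The next result shows that a small perturbation removes such alignments. Its proof is in the spirit of [9].

**Proposition 2.1.** *Let $X\subset\mathbb R^d$ be $\varrho h$-separated. Consider a tessellation of $\mathbb R^d$ by cells of diameter at most $h/4$ which are either the Voronoi cells of $X$, or unions of simplices of a shape-regular triangulation with vertex set $X$. For every small $\varepsilon>0$, the points of $X$ can be moved by at most $\varepsilon h$ so that the mesh induced on $\Omega$ satisfies* (M) *and* (T), *with constants depending only on $\Omega$, $\varrho$ and $\varepsilon$.*

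*Proof.* Scale to $h=1$. Condition (M) follows from the separation. Each interior face lies in the zero set of an affine function $L_A$, where $A$ is a tuple of points of $X$ within distance $1$ of every point of the face. In the two cases,
$$L_A(x)=|x-a_1|^2-|x-a_2|^2\quad\text{or}\quad L_A(x)=\det(x-a_1,a_2-a_1,\dots,a_d-a_1).$$

Put $R=10(d+1)$. For any $d+1$ pairwise disjoint tuples whose union has diameter at most $R$, let $D$ be the determinant of the coefficients of their functions $L_A$. It is a fixed, nonzero, translation invariant polynomial in the points. By compactness, the mean of $D^2$ over all admissible displacements is at least $c$. Each point occurs in a bounded number of these determinants, and only finitely many points matter.

We fix the points one at a time. The mean of $D^2$ over the later points is a nonnegative polynomial of bounded degree in the current point. By the Remez inequality, the fraction of the $\varepsilon$-ball where it is below $\theta$ times its mean tends to zero with $\theta$, uniformly. For a fixed small $\theta$ we can therefore avoid all these sets. At the end, every determinant satisfies $|D|\ge c$.

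Suppose that a $z$-chain has diameter larger than $R$. Take the origin on its first face. Successive faces are within distance $1$ of each other. Hence, for each $i=0,\dots,d$, some face of the chain contains a point whose norm lies in $[5i,5i+1]$. The tuples of these $d+1$ faces are disjoint. Their functions $L_A$ have bounded coefficients and satisfy $|L_A(z)|\le C\gamma(1+|z|)$. This gives $|D|\le C\gamma$, which is impossible for small $\gamma$. $\square$

For $r\ge0$, let $\mathcal S_k^r$ be the space of piecewise polynomials $s=(s_K)$ with $s_K\in\mathbb P_k$ such that $\ell_F^{r+1}$ divides $s_K-s_{K'}$ whenever $K$ and $K'$ share the face $F$. These are the $C^r$ splines of total degree $k$. Note that $\mathcal S_k^r\cdot\mathcal S_m^r\subset\mathcal S_{k+m}^r$.

## 3. The method with an arbitrary stabilization

We use the degrees of freedom of [1]. An element $v$ of $V_h$ consists of a polynomial $v_K\in\mathbb P_{k-2}$ on each cell and a polynomial $v_F\in\mathbb P_{k-1}(F)$ on each face, with $v_F=0$ on $\partial\Omega$. On a Lipschitz cell these are the $L^2$-projections of a unique *virtual function* $v$ with $\Delta v\in\mathbb P_{k-2}$ and $\partial_nv|_F\in\mathbb P_{k-1}(F)$ [1, Lemma 3.1].

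The projected gradient $Gv|_K\in\mathbb P_{k-1}^d$ is defined by
$$\int_KGv\cdot\tau=-\int_Kv_K\operatorname{div}\tau+\sum_{F\subset\partial K}\int_Fv_F\,\tau\cdot n_K\qquad\forall\tau\in\mathbb P_{k-1}^d.\tag{3.1}$$
A function $w\in H_0^1(\Omega)$ defines an element of $V_h$ through its projections. Then $Gw=\Pi\nabla w$, where $\Pi$ is the cellwise $L^2$-projection onto $\mathbb P_{k-1}^d$.

By a *stabilization* we mean any sum $S=\sum_KS^K$ of symmetric positive semidefinite forms in the local degrees of freedom such that $S^K(p,\cdot)=0$ for all $p\in\mathbb P_k$. No bounds are imposed, and $S=0$ is allowed. The method is: find $u_h\in V_h$ such that
$$a_h(u_h,v):=(Gu_h,Gv)+S(u_h,v)=(g,Gv)\qquad\forall v\in V_h.\tag{3.2}$$
If $f\in\mathbb P_{k-2}$ and we choose $g\in\mathbb P_{k-1}^d$, the right-hand side equals the usual load $\sum_K\int_Kfv_K$.

The following estimate is a discrete form of the hypercircle argument [19].

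**Lemma 3.1.** *Problem* (3.2) *has a solution, and $Gu_h$ and $S(u_h,u_h)$ are unique. Let $w\in V_h$ satisfy $S(w,\cdot)=0$. Let $\sigma_h\in H(\operatorname{div};\Omega)$ be divergence free and cellwise in $\mathbb P_{k-1}^d$. Then*
$$\|\nabla u-Gu_h\|+S(u_h,u_h)^{1/2}\le3\big(\|\nabla u-Gw\|+\|\sigma-\sigma_h\|\big).$$

*Proof.* On the kernel of $a_h$ both $G$ and $S$ vanish, and hence so does the load. This gives existence and the stated uniqueness.

Taking $\tau=\sigma_h$ in (3.1) and summing over the cells gives $(\sigma_h,Gv)=0$ for all $v\in V_h$. For $e=u_h-w$ we obtain
$$\|Ge\|^2+S(e,e)=(g-Gw,Ge)=\big(\nabla u-Gw-(\sigma-\sigma_h),Ge\big).$$
So $\|Ge\|$ and $S(e,e)^{1/2}=S(u_h,u_h)^{1/2}$ are each at most $\|\nabla u-Gw\|+\|\sigma-\sigma_h\|$. The triangle inequality concludes the proof. $\square$

**Remark 3.2.** The consistency term in [1] projects the gradient onto the smaller space $\nabla\mathbb P_k$. In two dimensions that term has rank $k(k+3)/2$ per cell. A fine mesh of $n$-gons has about $k(k-1+n)/2$ unknowns per cell, so that term alone cannot be coercive for $n\ge5$.

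## 4. Approximation by splines of total degree $k$

Lemma 3.1 calls for conforming piecewise polynomials that approximate with full order. Multiplying local approximations by a partition of unity raises their degree and so loses order. We construct instead local linear operators $\mathbb P_k\to\mathcal S_k^r$ that add up to the identity.

In Sections 4.1 and 4.2 we assume (M) and (T), fix $r\ge0$, and put $\rho=\sqrt d+R$.

### 4.1. A partition of unity that preserves the degree

We call a linear map $A$ from polynomials to piecewise polynomials *boundary compatible* if, for every boundary face $F\subset\partial K$, the polynomial $(Ap)_K$ is divisible by $\ell_F$ whenever $p$ is.

**Lemma 4.1.** *There is $m=m(d,r,N,R)$ such that for each $y\in\mathbb R^d$ there is a boundary compatible linear map $X_y:\mathbb P_m\to\mathcal S_m^r$ with the following properties:*

- (a) *$X_yp=p$ on every cell that meets $B(y,\sqrt d\,h)$;*
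- (b) *$X_yp=0$ on every cell not contained in $B(y,\rho h)$;*
- (c) *$\|(X_yp)_K\|_y\le C\|p\|_y$ for all $K$.*

*Proof.* Scale to $y=0$ and $h=1$. Let $\mathcal F$ be the set of interior faces that meet $B(0,\rho)$. By (M) it has at most $n_0=n_0(d,N,R)$ elements. Call $Z\subset\mathcal F$ *concurrent* if all its faces are aimed at one point; the empty set is concurrent. Put
$$\pi_Z=\prod_{F\in\mathcal F\setminus Z}\ell_F^{r+1},\qquad m_0=(r+1)n_0+dr.$$

*Step 1: nonconcurrent sets.* If $Z$ is not concurrent, then $\max_{F\in Z}|\ell_F(z)|\ge\gamma(1+|z|)/(\rho+2)$ for all $z\in\mathbb R^d$. By homogeneity and continuity, the associated linear forms satisfy $\max_{F\in Z}|\ell_F(\xi)|\ge c|\xi|$ on $\mathbb R^{d+1}$. Their coefficients are bounded. By the Cauchy–Binet formula, $d+1$ of them form a basis with bounded condition number.

A monomial of degree at least $(d+1)r+1$ in this basis is divisible by one of the $(r+1)$-th powers. Thus every form $a$ of such a degree can be written as
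$$a=\sum_{F\in Z}\ell_F^{r+1}a_F,\tag{4.1}$$
with forms $a_F$ that depend linearly and boundedly on $a$.

*Step 2: reduction to concurrent sets.* Let $p$ be a form of degree $j\ge m_0$, and start from $p=\pi_{\mathcal F}\,p$. If a term $\pi_Za$ has $Z$ nonconcurrent, then $Z$ is nonempty and
$$\deg a\ge j-(r+1)(n_0-1)\ge(d+1)r+1.$$
By (4.1), the term equals $\sum_{F\in Z}\pi_{Z\setminus\{F\}}a_F$. After at most $n_0$ rounds we reach
$$p=\sum_{Z\text{ concurrent}}\pi_Za_Z,$$
with $a_Z$ linear and bounded in $p$.

*Step 3: cutting off.* For concurrent $Z$, let $U_Z$ be the union of the cells that can be reached from a cell meeting $B(0,\sqrt d)$ by crossing only faces in $Z$. By (T), $U_Z\subset B(0,\rho)$. An interior face that separates $U_Z$ from its complement therefore belongs to $\mathcal F\setminus Z$. Hence
$$X^{(j)}p=\sum_{Z\text{ concurrent}}\mathbf 1_{U_Z}\,\pi_Za_Z$$
lies in $\mathcal S_j^r$ and satisfies (a), (b) and (c).

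*Step 4: the boundary.* Since $h\le h_0$, the facets of $\Omega$ that meet $B(0,\rho)$ have a common point. Their distinct equations $\lambda_1,\dots,\lambda_s$, with $s\le d$, extend to a basis $\lambda_0=1,\lambda_1,\dots,\lambda_d$ of $\mathbb P_1$ with bounded condition number.

Put $m=m_0+d$. For a monomial $\lambda^\alpha$ of degree $m$ in $\lambda_0,\dots,\lambda_d$, let $\mu$ be the product of those $\lambda_i$, $1\le i\le s$, for which $\alpha_i>0$. Define
$$X_y\lambda^\alpha=\mu\,X^{(m-\deg\mu)}(\lambda^\alpha/\mu).$$
This map retains (a), (b) and (c), and it preserves divisibility by each of $\lambda_1,\dots,\lambda_s$. By (b) it is boundary compatible. $\square$

The next step uses the *blossom* of $p\in\mathbb P_k$ [21]. This is the unique symmetric function $b_p(x_1,\dots,x_k)$ that is affine in each argument and satisfies $b_p(x,\dots,x)=p(x)$. It commutes with affine changes of variables, so one and the same splitting of $p$ is well scaled at every point of the mesh.

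**Lemma 4.2.** *There is $k_0=k_0(d,r,N,R)$ such that for $k\ge k_0$ there are boundary compatible linear maps $E_y:\mathbb P_k\to\mathcal S_k^r$, $y\in h\mathbb Z^d$, which satisfy* (b), (c) *and*
$$\sum_yE_yp=p\qquad\forall p\in\mathbb P_k.\tag{4.2}$$

*Proof.* Fix an integer $L>2\rho$ and color $y$ by the class of $y/h$ modulo $L$. There are $J=L^d$ colors, and the balls $B(y,\rho h)$ of one color are disjoint. Let $Y_i$ be the sum of the maps $X_y$ of color $i$. Put $k_0=Jm$.

For $p\in\mathbb P_k$, evaluate $b_p$ with each of $x_1,\dots,x_J$ repeated $m$ times and $x_{J+1}$ repeated $k-Jm$ times. The result is a tensor
$$\sum_\beta p_{\beta,1}\otimes\dots\otimes p_{\beta,J+1}\in\mathbb P_m^{\otimes J}\otimes\mathbb P_{k-Jm}.\tag{4.3}$$
For linear maps $A_i:\mathbb P_m\to\mathcal S_m^r$ define
$$[A_1,\dots,A_J]\,p=\sum_\beta(A_1p_{\beta,1})\cdots(A_Jp_{\beta,J})\,p_{\beta,J+1}\in\mathcal S_k^r.$$
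This expression is multilinear in the $A_i$, and $[I,\dots,I]\,p=p$. For $y$ of color $i$ we set
$$E_y=[I-Y_1,\dots,I-Y_{i-1},X_y,I,\dots,I].$$
The sum over $y$ telescopes:
$$\sum_yE_y=I-[I-Y_1,\dots,I-Y_J].$$
Each cell meets some ball $B(y,\sqrt d\,h)$. If $i$ is the color of this $y$, then $Y_i=I$ on that cell. So the last bracket vanishes on every cell, which proves (4.2).

Property (b) comes from the factor $X_y$. On a cell $K\subset B(y,\rho h)$, each $Y_i$ is either zero or a single $X_{y'}$ with $|y-y'|\le2\rho h$. By affine invariance, the map from $p$ to (4.3) is bounded in the norms $\|\cdot\|_y$, independently of $y$ and $h$. This gives (c).

Finally, let $p=\ell p'$ with $\ell$ affine and $p'\in\mathbb P_{k-1}$. Then
$$b_p(x_1,\dots,x_k)=\frac1k\sum_{j=1}^k\ell(x_j)\,b_{p'}(x_1,\dots,\widehat{x_j},\dots,x_k).$$
Hence (4.3) can be written so that each term has a factor divisible by $\ell$. The maps $I$, $X_y$ and $I-Y_i$ are boundary compatible, and therefore so is $E_y$. $\square$

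### 4.2. Full approximation order

The following lemma holds for any fixed $\rho\ge1$ and does not involve the mesh.

**Lemma 4.3.** *Let $1\le q\le\infty$, $u\in W^{k+1,q}(\mathbb R^d)$ and $B_y=B(y,(\rho+1)h)$. There is $p_y\in\mathbb P_k$ with*
$$|u-p_y|_{W^{j,q}(B_y)}\le Ch^{k+1-j}|u|_{W^{k+1,q}(B_y)},\qquad0\le j\le k+1.$$
*If $u=0$ on $\partial\Omega$, then $p_y$ can be chosen to vanish on every facet of $\Omega$ that meets $B(y,\rho h)$.*

*Proof.* The first assertion is the Bramble–Hilbert lemma. For the second, scale to $y=0$ and $h=1$. A facet that meets $B(0,\rho)$ contains a $(d-1)$-dimensional ball of radius $c$ inside $B_0$. By the trace inequality, the restriction of $p_0$ to the hyperplane of that facet has coefficients bounded by $C|u|_{W^{k+1,q}(B_0)}$.

Expand $p_0$ in the affine coordinates $\lambda_1,\dots,\lambda_d$ of Step 4 above, and delete the monomials that are not divisible by $\lambda_1\cdots\lambda_s$. Each deleted coefficient appears in one of these restrictions, so the estimate is preserved. $\square$

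**Theorem 4.4.** *Assume* (M) *and* (T)*, and let $r\ge0$, $k\ge k_0(d,r,N,R)$ and $1\le q\le\infty$. For every $u\in W^{k+1,q}(\Omega)$ there is $s\in\mathcal S_k^r$ with*
$$|u-s|_{j,q,h}\le Ch^{k+1-j}\|u\|_{k+1,q},\qquad0\le j\le k+1.$$
*If $u$ vanishes on $\partial\Omega$, then $s$ can be chosen to vanish there too.*

*Proof.* Extend $u$ to $\mathbb R^d$ and put $s=\sum_yE_yp_y$. Fix a cell $K$ and a lattice point $y_0$ with $K\subset B(y_0,\rho h)$. By (4.2),
$$s-p_{y_0}=\sum_yE_y(p_y-p_{y_0}).$$
On $K$, only the boundedly many $y$ with $K\subset B(y,\rho h)$ contribute. For these, $B_y\cap B_{y_0}$ contains a ball of radius $h$, and Lemma 4.3 gives
$$\|p_y-p_{y_0}\|_y\le Ch^{k+1-d/q}|u|_{W^{k+1,q}(B_y\cup B_{y_0})}.\tag{4.4}$$
Property (c) and inverse estimates on the ball $B_{y_0}$ now yield
$$|u-s|_{W^{j,q}(K)}\le Ch^{k+1-j}|u|_{W^{k+1,q}(B(y_0,(3\rho+1)h))}.$$
By (M), each $y_0$ serves a bounded number of cells, so we can sum over $K$. The last assertion follows from Lemma 4.3 and boundary compatibility. $\square$

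### 4.3. Necessity of the mesh condition

**Theorem 4.5.** *Suppose that every cell contains a ball of radius $\varrho h$. Suppose also that, for some $k\ge1$ and some $q\in(d-1,\infty]$,*
$$\inf_{s\in\mathcal S_k^0}\|\nabla(u-s)\|_{L^q(\Omega)}\le C_*h^k\|u\|_{k+1,q}\qquad\forall u\in W^{k+1,q}(\Omega).\tag{4.5}$$
*Then* (T) *holds, with $\gamma$ and $R$ depending only on $\Omega$, $k$, $q$, $\varrho$ and $C_*$.*

*Proof.* The pieces of a spline take almost the same value at $z$ along a $z$-chain. We show that Taylor polynomials do not.

Let $M$ be large, $\gamma=M^{-d}$ and $R=4M^d$. Suppose that some $z$-chain has diameter larger than $Rh$; in particular $Mh\le\operatorname{diam}\Omega$. Scale to $h=1$. The constants below do not depend on $M$.

The chain contains a point $x_0$ with $D:=|z-x_0|\ge2M^d$. Extract a chain $K_0,\dots,K_L$ of distinct cells that starts at $x_0$ and stops at the first cell leaving $B(x_0,M)$. Then $L\le CM^d$. Choose points $x_l\in K_l$ for $l\ge1$.

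For each monomial $\mu$ of degree $k+1$ put $u^\mu=\chi\,\mu(\cdot-x_0)$. Here $\chi=1$ on $B(x_0,2M)$, $\chi=0$ outside $B(x_0,3M)$, and $|\nabla^j\chi|\le CM^{-j}$. The scaled form of (4.5) gives splines $s^\mu$ with $\|\nabla(u^\mu-s^\mu)\|_{L^q}\le CM^{d/q}$. Define
$$\varepsilon_l=1+\sum_\mu\|\nabla(u^\mu-s^\mu)\|_{L^q(K_l)}.$$
Then $\|(\varepsilon_l)\|_{\ell^q}\le CM^{d/q}$ and $\sum_l\varepsilon_l\le CM^d$. At least $cM$ of the points $x_l$ lie within distance $M/3$ of $x_0$, and at least $cM$ lie beyond distance $2M/3$. Hence there are $i,j$ with
$$|x_i-x_j|\ge M/3,\qquad\varepsilon_i+\varepsilon_j\le CM^{(d-1)/q}.$$

Fix $\mu$ and let $s_l$ be the piece of $s^\mu$ on $K_l$. The Taylor polynomial of degree $k$ of $u^\mu$ at $x_l$ is
$$t_l(x)=\mu(x-x_0)-\mu(x-x_l).$$
Since $K_l$ contains a ball of radius $\varrho$, there are constants $c_l$ with $\|s_l-t_l-c_l\|_{x_l}\le C\varepsilon_l$. Continuity across the common face $F$ gives $|c_l-c_{l+1}|\le C(\varepsilon_l+\varepsilon_{l+1})$. The same bound then holds for $\|s_l-s_{l+1}\|_{x_l}$. As $s_l-s_{l+1}$ is divisible by $\ell_F$ and $|\ell_F(z)|\le2\gamma D$,
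$$|s_l(z)-s_{l+1}(z)|\le C\gamma D^k(\varepsilon_l+\varepsilon_{l+1}).$$
Put $a=z-x_i$ and $b=z-x_j$. Adding along the chain, we find
$$|\mu(a)-\mu(b)|=|t_i(z)-t_j(z)|\le CD^k(\varepsilon_i+\varepsilon_j)+C(\gamma D^k+1)\sum_l\varepsilon_l\le CD^kM^{(d-1)/q}.$$

On the other hand, $|a|,|b|\ge D/2$ and $a\cdot b\ge0$. If $\theta$ is the angle between $a$ and $b$, then
$$|a^{\otimes(k+1)}-b^{\otimes(k+1)}|^2\ge\big(|a|^{k+1}-|b|^{k+1}\big)^2+2|a|^{k+1}|b|^{k+1}(1-\cos\theta)\ge(D/2)^{2k}|a-b|^2.$$
So some $\mu$ satisfies $|\mu(a)-\mu(b)|\ge cD^kM$. Since $q>d-1$, this is a contradiction for large $M$. $\square$

Because $\mathcal S_k^r\subset\mathcal S_k^0$, condition (T) is necessary for every $r$.

## 5. Error analysis

From now on $k_0$ denotes the threshold of Theorem 4.4 for $r=0$. We can now prove the main result.

**Theorem 5.1.** *Assume* (M) *and* (T)*, and let $k\ge k_0$. Let $u\in H^{k+1}(\Omega)$ solve* (2.1) *with $g\in H^k(\Omega)^d$. For every stabilization $S$, every solution of* (3.2) *satisfies*
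$$\|\nabla u-Gu_h\|+S(u_h,u_h)^{1/2}\le Ch^k\big(\|u\|_{k+1}+\|g\|_k\big),\tag{5.1}$$
*where $C$ depends only on $\Omega$, $k$, $N$, $\gamma$ and $R$.*

*Proof.* Theorem 4.4 gives $w\in\mathcal S_k^0\cap H_0^1(\Omega)$ with $\|\nabla(u-w)\|\le Ch^k\|u\|_{k+1}$. As $w$ is a polynomial of degree at most $k$ on each cell, $Gw=\nabla w$ and $S(w,\cdot)=0$.

Apply the same theorem to the entries above the diagonal of the potential $\Psi$ in (2.2). This gives an antisymmetric $\Psi_h$ with entries in $\mathcal S_k^0$. The field $\sigma_h=\operatorname{div}\Psi_h$ is cellwise in $\mathbb P_{k-1}^d$, is divergence free in the sense of distributions, and satisfies $\|\sigma-\sigma_h\|\le Ch^k\|\sigma\|_k$. Lemma 3.1 concludes the proof. $\square$

In particular, if $S=\alpha S_0$ with a standard stabilization $S_0$, the estimate is uniform for $0\le\alpha<\infty$.

**Corollary 5.2.** *Let $d=2$. Consider a family of meshes satisfying* (M) *whose cells contain discs of radius $\varrho h$. For $S=0$, the following are equivalent:* (5.1) *holds for some $k\ge1$;* (5.1) *holds for all large $k$; the family satisfies* (T).

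*Proof.* By Theorem 5.1, it remains to derive (T) from (5.1). Given $\psi\in H^{k+1}(\Omega)$, take $g=-\operatorname{curl}\psi$, so that $u=0$. The field $\sigma_h=Gu_h-\Pi g$ is orthogonal to $GV_h$. By (3.1) it has continuous normal components and zero divergence. Since $\Omega$ is simply connected, $\sigma_h=\operatorname{curl}s$ with $s\in\mathcal S_k^0$. Moreover,
$$\|\nabla(\psi-s)\|\le\|Gu_h\|+\|g-\Pi g\|\le Ch^k\|\psi\|_{k+1}.$$
Theorem 4.5 applies with $q=2$. $\square$

We next consider the load of [1], together with any consistent and coercive form.

**Proposition 5.3.** *Let $d\in\{2,3\}$, $k\ge2$ and $u\in H^{k+1}(\Omega)$, and let the mesh satisfy the shape-regularity assumption* (A0) *of* [1]*. Let $\tilde a_h=\sum_K\tilde a^K$ satisfy $\tilde a^K(p,v)=\int_K\nabla p\cdot\nabla v$ for $p\in\mathbb P_k$, and $\tilde a_h(v,v)\ge\alpha|v|_{1,h}^2$ on $V_h$ for some $\alpha>0$. Then the solution of*
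$$\tilde a_h(u_h,v)=\sum_K\int_Kfv_K\qquad\forall v\in V_h\tag{5.2}$$
*satisfies*
$$|u-u_h|_{1,h}\le(1+\alpha^{-1})\inf_{w\in\mathcal S_k^0\cap H_0^1(\Omega)}|u-w|_1+C\alpha^{-1}h^k\|u\|_{k+1}.$$

*Proof.* The estimates of the load error and of the nonconformity in [1, Section 3.5 and Lemma 4.1] give
$$\Big|\sum_K\int_K(fv_K-\nabla u\cdot\nabla v)\Big|\le Ch^k\|u\|_{k+1}|v|_{1,h}\qquad\forall v\in V_h.$$
For $e=u_h-w$, consistency yields
$$\alpha|e|_{1,h}^2\le\sum_K\int_K(fe_K-\nabla w\cdot\nabla e)\le\big(Ch^k\|u\|_{k+1}+|u-w|_1\big)|e|_{1,h}.$$
The triangle inequality finishes the proof. $\square$

This covers the method of [1] without any change. Under (M) and (T), and for $k\ge k_0$, its upper stability constant therefore plays no role in the error.

**Remark 5.4.** Lemma 3.1 uses only that the discrete space contains $\mathcal S_k^0\cap H_0^1(\Omega)$ and that $(\sigma_h,Gv)=0$. Both facts hold for the conforming VEM, so Theorem 5.1 applies to it as well.

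The argument also covers $-\operatorname{div}A(x,\nabla u)=f$ with $A$ Lipschitz and strongly monotone in its second argument. Replace $(Gu_h,Gv)$ by $(A(Gu_h),Gv)$ and put $\sigma=A(\nabla u)-g$. Then
$$\big(A(Gu_h)-A(Gw),Ge\big)+S(e,e)=\big(A(\nabla u)-A(Gw)-(\sigma-\sigma_h),Ge\big).$$
The error is at most $Ch^k(\|u\|_{k+1}+\|\sigma\|_k)$, and $S$ need not be scaled to $A$.

## 6. Explicit degrees

For two classes of meshes, direct constructions give much smaller thresholds than Lemma 4.2.

### 6.1. Convex polygons

Let $d=2$ and $n\ge4$. We replace (M) and (T) by the following assumptions.

- **(P)** The cells are convex polygons with at most $n$ sides, and the faces are whole sides. All sides have length at least $\varrho h$, and the sines of all interior angles are at least $\varrho$.
- **(G)** If $e$ is the common side of $K^+$ and $K^-$, and $e^\pm$ is a side of $K^\pm$ that does not touch $e$, then $|\det(\ell_e,\ell_{e^+},\ell_{e^-})|\ge\gamma h$.

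The determinant is that of the coefficients in the basis $1,x_1,x_2$. Assumption (P) implies (M) and (A0). Assumption (G) says that the three lines are not concurrent, even at infinity. In other words, the two cells do not share an exterior intersection point, in the sense of Wachspress [22], on the line of $e$.

**Lemma 6.1.** *Assume* (P) *and* (G)*, let $k\ge2n-5$, and scale to $h=1$.*

(a) *For each vertex $a$ of a cell $K$ there is $\psi_a\in\mathbb P_k$, bounded by $C$ on $K$, which equals $1$ at $a$ and vanishes on the sides not containing $a$.*

(b) *Let $e$ be the common side of $K^\pm$, and let $\varphi\in\mathbb P_k(e)$ vanish at both endpoints. Then $\varphi=\psi^++\psi^-$ on $e$, where $\psi^\pm\in\mathbb P_k$ vanishes on all other sides of $K^\pm$ and $\max_{K^\pm}|\psi^\pm|\le C\max_e|\varphi|$.*

*Proof.* (a) Normalize the product of the $\ell_{e'}$ over the sides not containing $a$. Its degree is at most $n-2\le k$. By convexity, the distance from $a$ to each of these lines is at least $\varrho^2$.

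(b) Let $K^\pm$ have $n^\pm$ sides, and let $\pi^\pm$ be the product of the $\ell_{e'}$ over its sides $e'\ne e$. Parametrize $e$ by $t\in[0,1]$. On $e$ we have
$$\pi^\pm=c^\pm\,t(1-t)\,a^\pm(t),\qquad c\le|c^\pm|\le C,$$
where $a^\pm$ is the product over the $n^\pm-3$ sides that do not touch $e$.

Regard $a^\pm$ as binary forms of degree $n^\pm-3$. Their resultant is a product of $2\times2$ determinants, each bounded below by (G). By Sylvester's matrix, every binary form of degree at least $n^++n^--7$ equals $a^+b^++a^-b^-$, with $b^\pm$ bounded in terms of that form. If one of the cells is a triangle, its $a^\pm$ equals $1$ and this is trivial.

Since $k-2\ge2n-7$, this applies to $\varphi/(t(1-t))$ and gives $\deg b^\pm\le k-n^\pm+1$. Extend $b^\pm$ constantly in the direction normal to $e$, and put $\psi^\pm=\pi^\pm b^\pm/c^\pm$. $\square$

**Theorem 6.2.** *Assume* (P) *and* (G)*, and let $k\ge2n-5$. Then*
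$$|v|_{1,h}\le C\|Gv\|\qquad\forall v\in V_h.\tag{6.1}$$
*For every stabilization $S$, including $S=0$, problem* (5.2) *with $\tilde a_h=a_h$ has a unique solution. If $u\in H^{k+1}(\Omega)$, then*
$$|u-u_h|_{1,h}\le Ch^k\|u\|_{k+1},$$
*with $C$ independent of $S$.*

*Proof.* Scale to $h=1$. Taking $\tau=\operatorname{curl}\psi=(\partial_2\psi,-\partial_1\psi)$ in (3.1) gives
$$\int_KGv\cdot\operatorname{curl}\psi=\sum_{e\subset\partial K}\int_ev_e\,\partial_t\psi\qquad\forall\psi\in\mathbb P_k,\tag{6.2}$$
where $\partial_t$ is the counterclockwise tangential derivative.

*Edge moments.* Let $e$ be an interior edge, oriented as part of $\partial K^+$, and let $\bar v_e$ be the mean of $v_e$. The function $v_e-\bar v_e$ has a primitive $\varphi\in\mathbb P_k(e)$ that vanishes at both endpoints. Lemma 6.1(b) and (6.2) give
$$\|v_e-\bar v_e\|_{L^2(e)}^2=\int_ev_e\,\partial_t\varphi=\int_{K^+}Gv\cdot\operatorname{curl}\psi^+-\int_{K^-}Gv\cdot\operatorname{curl}\psi^-.$$
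Hence $\|v_e-\bar v_e\|_{L^2(e)}\le C\|Gv\|_{L^2(K^+\cup K^-)}$. On boundary edges $v_e=0$.

*Edge means.* Let $\eta_K$ be the $L^2$-norm of $Gv$ on $K$ and its neighbors. Take $\psi=\psi_a$ in (6.2), where $a$ is the vertex between the sides $e_1$ and $e_2$ of $K$. The previous bound gives $|\bar v_{e_1}-\bar v_{e_2}|\le C\eta_K$. So there is a constant $c_K$ with $\|v_e-c_K\|_{L^2(e)}\le C\eta_K$ on all sides of $K$.

*Cell moments.* Apply (3.1) to $v-c_K$, with a field $\tau\in\mathbb P_{k-1}^2$ such that $\operatorname{div}\tau=v_K-c_K$ and $\max_K|\tau|\le C\|v_K-c_K\|_{L^2(K)}$. This gives $\|v_K-c_K\|_{L^2(K)}\le C\eta_K$.

By Green's formula, the virtual function $v-c_K$ minimizes $|\cdot|_{1,K}$ among all $H^1$ functions with the same moments. A competitor of seminorm at most $C\eta_K$ is built from edge and triangle bubbles on the shape-regular triangulation that joins the center of the largest inscribed disc to the vertices. Thus $|v|_{1,K}\le C\eta_K$, and (6.1) follows by summation.

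*Error estimate.* By (6.1), Proposition 5.3 applies with $\alpha$ independent of $S$. It remains to construct $w\in\mathcal S_k^0\cap H_0^1(\Omega)$.

On each cell start from the polynomial $p_K$ of Lemma 4.3, with $y\in K$ and $\rho=1$. It vanishes on $\partial K\cap\partial\Omega$. At each interior vertex $a$, add multiples of the functions $\psi_a$ so that all cells take the value of one of them. The jump across each interior edge now vanishes at both endpoints. Remove it by Lemma 6.1(b), which does not affect any other edge.

These corrections vanish on $\partial\Omega$ and are bounded by differences of neighboring polynomials $p_K$. Estimate (4.4) gives $|u-w|_1\le Ch^k\|u\|_{k+1}$ in the original scale. $\square$

**Remark 6.3.** Inequality (6.1) is false on a single cell. On an $n$-gon, the right-hand side of (3.1) vanishes for all $v$ exactly when $\tau=\operatorname{curl}\psi$ with $\psi\in\mathbb P_k$ zero on $\partial K$. Hence $G$ has local rank $k(k+1)-\dim\mathbb P_{k-n}$. There are $nk+k(k-1)/2$ local unknowns. So for every $k\ge n-2$ the element matrix has $n(n-3)/2$ spurious modes besides the constants.

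For a mesh covered by the theorem, take the integer grid on a square. Add $\varepsilon(-1)^{i+j}$ to both coordinates of the vertex $(i,j)$, leaving unchanged any coordinate whose change would move the vertex off the boundary. To first order in $\varepsilon$, the determinants in (G) are second differences of the slopes of successive edges, and their absolute values are at least $4\varepsilon-O(\varepsilon^2)$. For fixed small $\varepsilon>0$, the unstabilized method on the rescaled grids is therefore stable and optimal for every $k\ge3$. For $\varepsilon=0$, estimate (5.1) with $S=0$ fails for every $k$, by Corollary 5.2.

### 6.2. Voronoi meshes in any dimension

Let $\Omega$ be convex, and let the cells be the intersections with $\Omega$ of Voronoi cells, each within distance $h$ of its site. We identify a cell with its site $a$, and put
$$L_{ab}(x)=|x-a|^2-|x-b|^2.$$
A set of cells is *connected* if it is connected through faces. Let $\nu$ be the largest number of neighbors of a connected set of $d$ cells; for hexagons in the plane, $\nu=8$. We assume that nearby sites are not close to a common sphere or hyperplane:

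- **(V)** Every connected set $\{a_0,\dots,a_{d+1}\}$ satisfies $|\det(L_{a_0a_1},\dots,L_{a_0a_{d+1}})|\ge\gamma h^{d+2}$.

These determinants are nonzero polynomials in the sites, so the perturbation argument of Proposition 2.1 also yields (V).

**Theorem 6.4.** *Assume* (M) *and* (V)*, and let $S=0$. Then* (5.1) *holds for every $k\ge\max\{1,\nu-1\}$.*

*Proof.* Since $S=0$, we may take $w=u$ in Lemma 3.1, so that $Gw=\Pi\nabla u$. It remains to approximate each entry of $\Psi$ from $\mathcal S_k^0$ with full order. Start from the local polynomials $p_a$ of Lemma 4.3. We correct them by amounts bounded by nearby differences $p_a-p_b$; then (4.4) concludes. All norms are taken in local coordinates scaled to $h=1$.

For a connected set $A$ with $|A|\le d+1$, let $X_A\subset\mathbb R^{d+1}$ be the common kernel of the linear forms $L_{ab}$ with $a,b\in A$. Every such set extends to a connected set of $d+2$ cells. So by (V), $\dim X_A=d+2-|A|$.

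By descending induction on $|A|$ we construct forms $t_A$ of degree $k$ on $X_A$ that are close to $p_a|_{X_A}$ for $a\in A$. For $|A|\le d$ they will satisfy
$$t_A=t_{A\cup\{b\}}\quad\text{on }X_{A\cup\{b\}},\qquad\text{for every neighbor }b\text{ of }A.\tag{6.3}$$
Fix $a\in A$. If $|A|=d+1$, take $t_A=p_a|_{X_A}$. Otherwise list the neighbors $b_1,b_2,\dots$ of $A$ and start from $t=p_a|_{X_A}$. Suppose that $t$ satisfies (6.3) for $b_1,\dots,b_{i-1}$. On $X_{A\cup\{b_i\}}$ put
$$\delta=t_{A\cup\{b_i\}}-t,\qquad\pi=\prod_{j<i}L_{ab_j}.$$
By (V), each factor of $\pi$ has norm at least $c$ on this space. We claim that $\pi$ divides $\delta$.

If $|A|=d$, the space is a line, and the claim holds because $k\ge\nu-1\ge i-1$. If $|A|<d$, then (6.3) for the larger sets shows that $\delta$ vanishes on $X_{A\cup\{b_i,b_j\}}$ for each $j<i$. By (V) these are distinct hyperplanes of $X_{A\cup\{b_i\}}$, and the claim follows.

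Extend $\delta/\pi$ to $X_A$ by orthogonal projection, multiply by $\pi$, and add the result to $t$. This enforces (6.3) for $b_i$, preserves it for the earlier neighbors, and changes $t$ by at most $C\|\delta\|$. By (M), the number of steps is bounded.

At the end, $t_{\{a\}}-t_{\{b\}}$ is divisible by $L_{ab}$ for all adjacent $a$ and $b$. Thus the forms $t_{\{a\}}$ define the required spline. $\square$

**Remark 6.5.** For $d=3$ and $k\ge2$, inequality (6.1) can fail even in general position. Suppose that five Voronoi cells are pairwise adjacent, as happens around a triangular face away from $\partial\Omega$. Let $z_a$ be the circumcenter of the four sites other than $a$, and let $T_a$ be the tetrahedron with vertices $z_b$, $b\ne a$. Orient the five tetrahedra as the boundary of a 4-simplex. The common triangle of $T_a$ and $T_b$ lies in the plane of the face between $a$ and $b$.

Define $v\in V_h$ by letting its moments on the five cells and the ten faces be the oriented integrals over these tetrahedra and triangles, with all other moments zero. The divergence theorem on $T_a$ gives $Gv=0$, while the cell moments of $v$ do not vanish. Hence (5.2) with $S=0$ has no solution for general $f$. The load in (3.2) vanishes on such modes, and they do not affect the computed gradient.

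## 7. Conclusions

For high degree and on meshes in general position, the accuracy of the nonconforming VEM is independent of its stabilization, which may be arbitrarily large or absent. The underlying fact is that conforming piecewise polynomials of total degree $k$ already have full approximation order on such meshes, and condition (T) describes when this happens.

We have not determined the smallest admissible degrees, nor the sharp dependence of the constants on $k$ and $\gamma$. Another open question is whether, in three dimensions, the divergence-form load can be replaced by one computed locally from $f$ alone.
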